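\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem*{Fact*}{\textsc{Classical Fact}}
\newtheorem*{Rem*}{\textsc{Remark}}
\newtheorem*{Cor*}{\textsc{Corollary}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{Poles of Painlev\'e-I Transcendents and Cubic Oscillators. A Residue Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masoero proved that the poles of a solution of the first Painlev\'e equation correspond to the
cubic oscillators that share its Stokes multipliers. We give a short proof of this theorem.
The WKB analysis of a singular limit is replaced by an integration by parts along a triangle
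surrounding the pole.
\end{abstract}

\section{Introduction}

This paper gives a simple proof of Masoero's description \cite{Mas} of the poles of solutions
of the first Painlev\'e equation (P-I)
\[
y''=6y^2-z\,,\qquad z\in\C\,.
\]
By the Painlev\'e property \cite{GLS}, every local solution continues to a meromorphic function
on $\C$, and ``solution'' will always mean such a function.

A solution $y$ has five Stokes multipliers, which come from a linear system in an auxiliary
variable $\lambda$. They form its \textit{monodromy data} $\cM(y)$. The \textit{cubic oscillator}
\begin{equation}\label{eq:cubic}
\psi''(\lambda)=\left(4\lambda^3-2a\lambda-28b\right)\psi(\lambda)
\end{equation}
also has five Stokes multipliers, denoted $\cT(a,b)$. The first main result of \cite{Mas}
(Theorem 3 there) is the equivalence
\[
a \mbox{ is a pole of } y
\quad\Longleftrightarrow\quad
\cM(y)=\cT(a,b)\ \mbox{ for some } b\in\C\,.
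\]
It rests on a more detailed statement (Theorem 2 there): at a pole of $y$, the canonical solutions
of the linear system produce the canonical solutions of (\ref{eq:cubic}). We prove both statements,
for all solutions and all poles.

It is easy to obtain equation (\ref{eq:cubic}) by letting $z\to a$ in the linear system, and the
link between poles and cubic oscillators appears already in \cite{CC}. The difficulty is to show
that the limits of the canonical solutions are again canonical. The limits $z\to a$ and
$\lambda\to\infty$ do not commute, and even the power of $\lambda$ in the asymptotics changes at
the pole.

In \cite[Appendices A and B]{Mas} the system is turned into a scalar equation with an apparent
singularity at $\lambda=y(z)$. As $z\to a$, this singularity escapes to infinity together with two
turning points. The canonical solutions are written as WKB Neumann series along infinite paths,
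the paths and cuts are adapted to the escaping points, and the integral operators are shown to
converge. Bertola and Tovbis \cite[Appendix A]{BT} start from the same scalar equation and obtain
finer asymptotics, uniform near the pole; see also \cite[Section 1.3]{LLW}. Volterra equations in
$\lambda$ are again the tool in the Painlev\'e-IV case \cite{MR}. Xia, Xu and Zhao
\cite[Section 2]{XXZ} pass to the limit in the coefficients and appeal to isomonodromy, without
estimating the limiting solutions at $\lambda=\infty$.

In our proof $z$ never approaches $a$. The solution of the oscillator is a residue at $z=a$, so it
is an integral over a fixed contour. After the leading asymptotic factor is removed, the second
component of a canonical solution is a function $v$ with
\[
v_{zz}+2\mu v_z=2yv\,,\qquad \mu^2=\lambda\,.
\]
Multiplying by $z-a$ and integrating around the pole gives the exact identity
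\begin{equation}\label{eq:key}
\mu\Res_{z=a}v=-\frac{1}{2\pi i}\oint (z-a)\,y(z)\,v\,dz\,.
\end{equation}
On the contour $v\to1$ as $\lambda\to\infty$, so the right-hand side tends to $-1$. This is the
required asymptotic formula, including its constant.

Besides elementary facts on analytic linear equations, the proof quotes two classical results:
the Painlev\'e property, and the existence of canonical solutions for one fixed linear equation.
Both are needed just to state the theorem. We assume no uniformity in $z$, and we prove the
isomonodromy property and the injectivity of $\cM$.

Several auxiliary steps are known. Lemma \ref{lem:segment} is the standard high energy estimate for
a Schr\"odinger equation. Lemma \ref{lem:injective} is the usual Liouville argument of
isomonodromy theory \cite{JMU,Kap}. Equation (\ref{eq:heat}) is the non-stationary Schr\"odinger
form of the Lax pair \cite{Sul,ZZ}, and the local expansion (\ref{eq:local}) is in \cite{Mas}. Our
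contribution is the use of (\ref{eq:key}) in place of the singular limit.

Section 2 defines the monodromy data and treats the regular points of $y$. Section 3 treats the
poles and contains the two theorems. The Appendix verifies the Laurent expansions.

\section{Monodromy Data}

Throughout, $y$ is a solution of P-I and $\Omega$ is the complement of its set of poles. We use the
Lax pair of \cite{Mas}:
\begin{align}
\Phi_\lambda&=A\Phi\,, &
A&=\begin{pmatrix} y' & 2\lambda^2+2\lambda y+2y^2-z\\ 2(\lambda-y) & -y'\end{pmatrix},
\label{sys:1}\\
\Phi_z&=B\Phi\,, &
B&=-\begin{pmatrix}0&\lambda+2y\\ 1&0\end{pmatrix}.\label{sys:2}
\end{align}

\subsection{Canonical Solutions}

For $k\in\mathbb{Z}$, let $r_k$ be the ray $\arg\lambda=\frac{2\pi k}{5}$ and $S_k$ the sector
$|\arg\lambda-\frac{2\pi k}{5}|<\frac{3\pi}{5}$, both on the Riemann surface of $\log\lambda$.
Limits as $\lambda\to\infty$ in $S_k$ are taken in arbitrary closed subsectors. Put
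\[
\mu_k=(-1)^k\lambda^{\frac12}\,,\qquad
E_k(\lambda,z)=\lambda^{-\frac14}\exp\left(-\tfrac45\mu_k^5+z\mu_k\right).
\]
On $r_k$ we have $\mu_k^5>0$. Hence along this ray $E_k$ decays exponentially, while
$E_{k-1}=E_{k+1}$ grows exponentially.

\begin{Fact*}
For each $k$ and each fixed $z\in\Omega$, equation (\ref{sys:1}) has a solution with
\begin{equation}\label{eq:Phi}
\Phi_k(\lambda,z)=E_k(\lambda,z)\begin{pmatrix}-\mu_k\,(1+o(1))\\ 1+o(1)\end{pmatrix},
\qquad \lambda\to\infty \mbox{ in } S_k\,.
\end{equation}
For each $k$ and each fixed $(a,b)\in\C^2$, equation (\ref{eq:cubic}) has a solution with
\begin{equation}\label{eq:psi}
\psi_k(\lambda)=\mu_k^{-1}E_k(\lambda,a)\,(1+o(1))\,,\qquad \lambda\to\infty \mbox{ in } S_k\,.
\end{equation}
\end{Fact*}

These are instances of the existence theorem at an irregular singular point. For (\ref{eq:Phi})
see \cite[(2.3)--(2.5)]{Kap} with $x=-z$: our $\Phi_k$ is $(-1)^{k+1}\sqrt2$ times the column
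shared by the $k$-th and $(k+1)$-th canonical matrices there. For (\ref{eq:psi}) see \cite{Sib}.

Along $r_k$ the solution $\Phi_k$ decays and both components of $\Phi_{k+1}$ grow. So these two
solutions form a basis, and we have the following uniqueness property.
\begin{itemize}
\item[(U)] $\Phi_k(\cdot,z)$ is the only solution of (\ref{sys:1}) whose second component is
asymptotic to $E_k(\cdot,z)$ along $r_k$.
\end{itemize}
For the same reason $\psi_k,\psi_{k+1}$ form a basis and (\ref{eq:psi}) determines $\psi_k$. The
solutions with indices $k-1$ and $k+1$ have the same leading term on $r_k$. Therefore
\begin{equation}\label{eq:stokes}
\Phi_{k-1}=\Phi_{k+1}+\sigma_k\Phi_k\,,\qquad \psi_{k-1}=\psi_{k+1}+\tau_k\psi_k
\end{equation}
for unique numbers $\sigma_k=\sigma_k(z)$ and $\tau_k=\tau_k(a,b)$, the \textit{Stokes
multipliers}. Increasing $k$ by $5$ and $\arg\lambda$ by $2\pi$ preserves $\mu_k$ and multiplies
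$E_k$ by $-i$. Thus $\Phi_{k+5}=-i\Phi_k$ and $\psi_{k+5}=-i\psi_k$, and the multipliers depend
only on $k$ modulo $5$.

\subsection{An Estimate on a Segment}

Let $u$ be the second component of a solution $\Phi$ of (\ref{sys:2}). That equation says
\begin{equation}\label{eq:u}
\Phi=\begin{pmatrix}-u_z\\ u\end{pmatrix},\qquad u_{zz}=(\lambda+2y)\,u\,.
\end{equation}
Writing $\mu=\mu_k$ and $v=u/E_k$, we get
\begin{equation}\label{eq:v}
v_{zz}+2\mu v_z=2yv\,.
\end{equation}
Moreover $u_z=(v_z+\mu v)E_k$. So if $\Phi(\cdot,p)=\Phi_k(\cdot,p)$ at a point $p\in\Omega$, then
(\ref{eq:Phi}) gives
\begin{equation}\label{eq:data}
v(\lambda,p)\to1\,,\qquad \mu^{-1}v_z(\lambda,p)\to0\,,\qquad \lambda\to\infty \mbox{ in } S_k\,.
\end{equation}
The next lemma, the only estimate that we need, carries this information along a segment.

\begin{Lem}\label{lem:segment}
Let $I=[p,q]\subset\Omega$ be a segment and $N=\int_I|y|\,|dz|$. Suppose that $|\mu|>4N$ and
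${\rm Re}\,\mu(q-p)\geq0$. Then every solution $v$ of (\ref{eq:v}) satisfies
\[
\max_I|v-1|\leq 2\,|v(p)-1|+2\left|\frac{v_z(p)}{\mu}\right|+\frac{4N}{|\mu|}\,.
\]
\end{Lem}
\begin{proof}
By variation of constants, for $z\in I$,
\[
v(z)=v(p)+\frac{v_z(p)}{2\mu}\left(1-e^{-2\mu(z-p)}\right)
+\frac1\mu\int_p^z\left(1-e^{-2\mu(z-s)}\right)y(s)v(s)\,ds\,.
\]
Both exponentials have modulus at most $1$. Hence $m=\max_I|v-1|$ satisfies
\[
m\leq|v(p)-1|+\left|\frac{v_z(p)}{\mu}\right|+\frac{2N}{|\mu|}(1+m)\,.
\]
Since $2N/|\mu|<\frac12$, the claim follows.
\end{proof}

For any $\mu$ and any segment, the condition ${\rm Re}\,\mu(q-p)\geq0$ holds for at least one of
the two orderings of the endpoints.

\subsection{Isomonodromy and Injectivity}

\begin{Lem}\label{lem:iso}
$\Phi_k$ is a single-valued holomorphic function on $\C\times\Omega$ and solves (\ref{sys:2}). The
multipliers $\sigma_k$ do not depend on $z$.
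\end{Lem}
\begin{proof}
Multiplying out the matrices gives
\[
A_z-B_\lambda+AB-BA=(y''-6y^2+z)\diag(1,-1)=0\,.
\]
Let $U\subset\Omega$ be a disc. By the Frobenius theorem, for each $p\in U$ there is a unique
holomorphic solution $X^p$ of (\ref{sys:1}) and (\ref{sys:2}) on $\C\times U$ with
$X^p(\cdot,p)=\Phi_k(\cdot,p)$.

Take $p,q\in U$. The argument of $\mu_k$ is constant on $r_k$, so after possibly exchanging $p$ and
$q$ we have ${\rm Re}\,\mu_k(q-p)\geq0$ on the whole ray. By (\ref{eq:data}) and Lemma
\ref{lem:segment}, the second component of $X^p(\cdot,q)$ is asymptotic to $E_k(\cdot,q)$ along
$r_k$. Property (U) gives $X^p(\cdot,q)=\Phi_k(\cdot,q)$, that is, $X^p=X^q$. So all the $X^p$
coincide with $\Phi_k$ on $\C\times U$. The function $\Phi_k$ is single-valued because it was
defined at each point of $\Omega$ separately.

Finally, $\Phi_{k-1}-\Phi_{k+1}-\sigma_k(p)\Phi_k$ solves (\ref{sys:2}) and vanishes at $z=p$.
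Since $\Omega$ is connected, it vanishes identically.
\end{proof}

\begin{Def}
The monodromy data of the solution $y$ and of the oscillator (\ref{eq:cubic}) are
\[
\cM(y)=(\sigma_k)_{k\in\mathbb{Z}_5}\,,\qquad \cT(a,b)=(\tau_k)_{k\in\mathbb{Z}_5}\,.
\]
\end{Def}

From now on $u_k$ denotes the second component of $\Phi_k$.

\begin{Lem}\label{lem:injective}
If $\cM(y)=\cM(\tilde y)$, then $y=\tilde y$.
\end{Lem}
\begin{proof}
Fix a point $z$ where both solutions are regular. Let $F_k$ be the matrix with columns
$\Phi_k,\Phi_{k+1}$, and let $\tilde F_k$ be the same matrix for $\tilde y$. By (\ref{eq:stokes}),
$F_{k-1}=F_k\left(\begin{smallmatrix}\sigma_k&1\\1&0\end{smallmatrix}\right)$, and the $\tilde F_k$
obey the same relation. So $R=\tilde F_kF_k^{-1}$ is an entire function of $\lambda$ that does not
depend on $k$.

In the closed sector between $r_k$ and $r_{k+1}$, both $F_k$ and $\tilde F_k$ have the form
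\[
D\left[\begin{pmatrix}-1&1\\1&1\end{pmatrix}+o(1)\right]\diag(E_k,E_{k+1})\,,
\qquad D=\diag(\mu_k,1)\,.
\]
Hence $D^{-1}RD$ tends to the identity there, and the second row of $R$ tends to $(0,1)$. Five such
sectors cover the plane, so by Liouville's theorem this row equals $(0,1)$.

Thus $\tilde u_0=u_0$ for all $\lambda$ and all common regular points $z$. Equation (\ref{eq:u})
now gives $(y-\tilde y)u_0=0$, and $u_0(\cdot,z)$ is not identically zero.
\end{proof}

\section{Poles and Residues}

\subsection{The Oscillator at a Pole}

We begin with the classical local description of $y$.

\begin{Lem}[Painlev\'e]\label{lem:laurent}
Let $a$ be a pole of $y$ and put $t=z-a$. There is a number $b\in\C$ such that
\begin{align}
y&=t^{-2}+\frac{a}{10}t^2+\frac16t^3+bt^4+O(t^5)\,,\label{eq:laurent}\\
h:=y'^2-4y^3+2zy&=-2t^{-1}-28b+O(t)\,.\label{eq:h}
\end{align}
For every $(a,b)\in\C^2$ exactly one solution of P-I has the expansion (\ref{eq:laurent}). We
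denote it by $\cL(a,b)$.
\end{Lem}
\begin{proof}
This is a power series computation, written out in the Appendix.
\end{proof}

\begin{Thm}[{\cite[Theorem 2]{Mas}}]\label{thm:residue}
Let $y$ be any solution of P-I, and let $a$ be any of its poles, with coefficient $b$ in
(\ref{eq:laurent}). For every $k$ the following statements hold.
\begin{itemize}
\item[(i)] $\Phi_k$ is meromorphic in $z$. Its poles are exactly the poles of $y$, and they are
double: the coefficient of $(z-a)^{-2}$ is not identically zero in $\lambda$.
\item[(ii)] The function
\[
\Psi_k(\lambda)=\lim_{z\to a}(z-a)\,u_k(\lambda,z)
\]
is entire and solves the cubic oscillator (\ref{eq:cubic}).
\item[(iii)] As $\lambda\to\infty$ in $S_k$,
\[
\mu_k\lambda^{\frac14}\,e^{\frac45\mu_k^5-a\mu_k}\,\Psi_k(\lambda)\to-1\,.
\]
In other words, $\Psi_k=-\psi_k$.
\item[(iv)] $\Psi_{k-1}=\Psi_{k+1}+\sigma_k\Psi_k$. Consequently $\cM(y)=\cT(a,b)$.
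\end{itemize}
\end{Thm}

\begin{proof}
Choose a closed triangle that contains $a$ in its interior and contains no other pole of $y$. Let
$\Gamma$ be its positively oriented boundary, and put $t=z-a$.

(i) By Lemma \ref{lem:iso}, $\Phi_k$ is holomorphic over $\Omega$. Near $a$, equation (\ref{eq:u})
reads
\[
u_{zz}=\left(2t^{-2}+\lambda+O(t^2)\right)u\,.
\]
The singular point is regular and $u_k$ is single-valued, so $u_k$ is meromorphic at $a$ by Fuchs'
theorem. Write $u_k=\sum_n d_nt^n$. The equation expresses $(n+1)(n-2)d_n$ as a linear combination
of the $d_m$ with $m\leq n-2$. Hence $d_n=0$ for $n<-1$, and $d_0=0$. Therefore
\begin{equation}\label{eq:local}
u_k=\frac{\Psi_k(\lambda)}{t}+O(t)\,,\qquad -\partial_zu_k=\frac{\Psi_k(\lambda)}{t^2}+O(1)\,.
\end{equation}
These are the two components of $\Phi_k$. It remains to see that $\Psi_k\not\equiv0$, which will
follow from (iii).

(ii) By (\ref{eq:local}), $\Psi_k=\frac{1}{2\pi i}\oint_\Gamma u_k\,dz$. So $\Psi_k$ is entire, and
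we may differentiate under the integral sign. Equation (\ref{sys:1}) gives
$\Phi_{\lambda\lambda}=(A^2+A_\lambda)\Phi$. Here $A^2$ is the scalar $4\lambda^3-2z\lambda+h$, and
the second row of $A_\lambda$ is $(2,0)$. In view of (\ref{eq:u}), the second component of this
equation is
\begin{equation}\label{eq:heat}
\partial_\lambda^2u_k+2\,\partial_zu_k=\left(4\lambda^3-2z\lambda+h\right)u_k\,.
\end{equation}
Take residues at $z=a$. The derivative $\partial_zu_k$ has residue zero. By (\ref{eq:h}) and
(\ref{eq:local}), the residues of $zu_k$ and $hu_k$ are $a\Psi_k$ and $-28b\Psi_k$. The result is
equation (\ref{eq:cubic}) for $\Psi_k$.

(iii) Let $\mu=\mu_k$ and $v=u_k/E_k$. As a function of $z$, $v$ is single-valued and
\[
\Res_{z=a}v=\frac{\Psi_k(\lambda)}{E_k(\lambda,a)}\,.
\]
Multiply (\ref{eq:v}) by $t$ and integrate over $\Gamma$. Integration by parts gives
$\oint_\Gamma tv_{zz}\,dz=0$ and $\oint_\Gamma tv_z\,dz=-\oint_\Gamma v\,dz$. Hence
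\begin{equation}\label{eq:exact}
\frac{\mu\,\Psi_k(\lambda)}{E_k(\lambda,a)}=-\frac{1}{2\pi i}\oint_\Gamma t\,y\,v\,dz\,.
\end{equation}

For large $\lambda$, apply Lemma \ref{lem:segment} to each side of $\Gamma$, ordering its endpoints
so that ${\rm Re}\,\mu(q-p)\geq0$. The ordering may depend on $\lambda$, but in every case
\[
\max_\Gamma|v-1|\leq
2\max_p\left(|v(\lambda,p)-1|+\left|\frac{v_z(\lambda,p)}{\mu}\right|\right)
+\frac{4}{|\mu|}\int_\Gamma|y|\,|dz|\,,
\]
where $p$ runs over the three vertices. By (\ref{eq:data}), this bound tends to zero as
$\lambda\to\infty$ in $S_k$. So the right-hand side of (\ref{eq:exact}) tends to
$-\Res_{z=a}(ty)=-1$, which is the stated limit. Together with (ii) and the uniqueness of $\psi_k$,
it gives $\Psi_k=-\psi_k$.

(iv) The multiplier $\sigma_k$ is constant, so taking residues in $u_{k-1}=u_{k+1}+\sigma_ku_k$
gives the stated relation. By (iii) and (\ref{eq:stokes}), $\tau_k=\sigma_k$.
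\end{proof}

\begin{Rem*}
Our multipliers $\sigma_k$ are the $s_k$ of \cite{Kap}, whose normalization is the one cited in
\cite{Mas}. Three constants printed in \cite[Section 2]{Mas} need correction. The term
$\frac12z\lambda^{1/2}$ in the exponent should be $z\lambda^{1/2}$, as in Appendix B there. For
even $k$ the limit vector $(1,1)$ needs a relative sign. Finally, the limit in (iii) is printed as
$i$, although for $k=0$, a real solution and a real pole it must be real. With $\lambda^{3/4}$ read
as $\mu_k\lambda^{1/4}$ the limit is $-1$. A constant common to all $k$ has no effect on the
multipliers.
\end{Rem*}

\subsection{The Correspondence}

\begin{Thm}[{\cite[Theorem 3]{Mas}}]\label{thm:main}
For every solution $y$ of P-I and every $(a,b)\in\C^2$,
\[
y=\cL(a,b)\quad\Longleftrightarrow\quad\cM(y)=\cT(a,b)\,.
\]
In particular, $y$ has a pole at $a$ if and only if $\cM(y)=\cT(a,b)$ for some $b\in\C$. This $b$
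is unique, and it is the coefficient in (\ref{eq:laurent}).
\end{Thm}
\begin{proof}
Theorem \ref{thm:residue}(iv) gives $\cM(\cL(a,b))=\cT(a,b)$. By Lemma \ref{lem:injective}, no
other solution has these monodromy data. By Lemma \ref{lem:laurent}, $y$ has a pole at $a$ exactly
when $y=\cL(a,b)$ for some $b$, and $b$ is then determined by $y$ and $a$.
\end{proof}

Boutroux's \textit{int\'egrale tritronqu\'ee} is the solution with $y\sim-\sqrt{z/6}$ as
$z\to\infty$ in $|\arg z|<\frac{4\pi}{5}$. Kapaev \cite{Kap} showed that it is the only solution
with $\sigma_2=\sigma_{-2}=0$. Combining his result with Theorem \ref{thm:main}, as in \cite{Mas},
we recover the pair of quantization conditions.

\begin{Cor*}
The map $(a,b)\mapsto a$ is a bijection from the set of solutions of
$\tau_2(a,b)=\tau_{-2}(a,b)=0$ onto the set of poles of the int\'egrale tritronqu\'ee.
\end{Cor*}

\section{Concluding Remarks}

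A model case shows why the contour helps. If $y$ is replaced by $t^{-2}$, then (\ref{eq:v}) has
the solution
\[
v=1-\frac{1}{\mu t}\,.
\]
The second term dominates when $t\to0$, and the first when $\lambda\to\infty$. On a fixed contour
the second term is uniformly small, and identity (\ref{eq:key}) recovers it from the first. For
this reason the proof never meets the apparent singularity or the escaping turning points.

The second part of \cite{Mas} studies the equations $\tau_{\pm2}=0$ in the WKB approximation and
arrives at a Bohr--Sommerfeld system. That approximate description of the poles is a separate
question, which we have not considered.

\appendix
\section{Appendix}

Here we prove Lemma \ref{lem:laurent}. Comparing the most singular terms of P-I at a pole shows
that $y=t^{-2}+\sum_{j\geq-1}c_jt^j$. The equation is then equivalent to the recursion
\[
(j+3)(j-4)\,c_j=6\sum_{\substack{m+n=j-2\\ m,n\geq-1}}c_mc_n-a\,\delta_{j,2}-\delta_{j,3}\,,
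\qquad j\geq-1\,.
\]
It gives $c_{-1}=c_0=c_1=0$, $c_2=\frac{a}{10}$ and $c_3=\frac16$. It leaves $c_4=b$ free and
determines all later coefficients.

Given $(a,b)$, choose $K>0$ with $|c_j|\leq K^{j+2}$ for $j\leq4$. For $j\geq5$ the sum has at most
$j-5$ nonzero terms, and $6(j-5)\leq(j+3)(j-4)$. By induction the same bound holds for all $j$. So
the series converges near $a$, and by the Painlev\'e property it continues to a solution
$\cL(a,b)$.

Finally, (\ref{eq:h}) is the sum of the three expansions
\begin{align*}
y'^2&=4t^{-6}-\tfrac{4a}{5}t^{-2}-2t^{-1}-16b+O(t)\,,\\
-4y^3&=-4t^{-6}-\tfrac{6a}{5}t^{-2}-2t^{-1}-12b+O(t)\,,\\
2zy&=2at^{-2}+2t^{-1}+O(t^2)\,.
\end{align*}

\end{document}
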